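# Estimating a Sparse Precision Matrix in Relative Error: Optimal Rates for Every Spectrum and Adaptive Estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

Portfolio selection and discriminant analysis need a precision matrix that is accurate, relative to its own size, in every direction. The existing minimax theory for sparse precision matrices measures absolute error, which is a different requirement when the covariance matrix has large eigenvalues. This paper determines the minimax relative error under an arbitrary bound $\nu_1\ge\dots\ge\nu_p$ on those eigenvalues. If $\eta$ is the usual spectral norm rate, the squared relative risk is of order
$$1\wedge\min_N\{\nu_1\nu_{N+1}\eta^2+N/n\}.$$
The bounds match up to constants when $\nu_1$ grows polynomially in $p$, and up to a logarithm in all cases. The same rate governs the choice of a single optimal portfolio with known expected returns. It is attained by a tuning-free polynomial time estimator, which repairs a sparse pilot on a data-driven subspace. The lower bound uses expander graphs to amplify many undetectable edges into a large relative error.

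## 1 Introduction

A precision matrix is often estimated as an input to another procedure. The Markowitz portfolio and Fisher's discriminant direction are both of the form $\Omega\mu$, and whitening requires $\Omega^{1/2}$. What matters in these problems is that every quadratic form of $\Omega$ is reproduced up to a factor close to one.

Sparse precision matrices have been studied mainly under other losses. Cai, Liu and Luo (2011) introduced the CLIME estimator. Cai, Liu and Zhou (2016) found the minimax rates under the matrix $\ell_w$ norms when the condition number is bounded. Sun and Zhang (2013) and Ren et al. (2015) obtained refinements, including optimal entrywise inference.

With a bounded condition number, absolute and relative errors are equivalent. Many standard sparse models do not have one. Long-range dependence produces large covariance eigenvalues even when every variance, and every row sum of $|\Omega|$, is bounded. The Gaussian free field on a three-dimensional lattice is an example. The existing rate then guarantees relative accuracy only after about $p^{4/3}$ observations, more than the sample covariance matrix needs. Our aim is to determine what sparsity is worth in such models.

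Let $X_1,\dots,X_n$ be i.i.d. $N_p(0,\Sigma)$ and let $\Omega=\Sigma^{-1}$. Write $\lambda_1\ge\dots\ge\lambda_p$ for the eigenvalues of $\Sigma$. We use $\|A\|$, $\|A\|_1$, $\|A\|_F$ and $|A|_\infty$ for the spectral norm, the matrix $\ell_1$ norm, the Frobenius norm and the largest absolute entry. Relative error is measured by the Thompson metric
$$d(A,B)=\inf\{t\ge0:\ e^{-t}B\preceq A\preceq e^{t}B\},$$
with $d=\infty$ unless both matrices are positive definite. This metric is invariant under inversion and linear changes of variables.

For a known vector $\mu\neq0$ and a weight vector $w$, define
$$Q_\mu(w,\Omega)=\frac{(w^T\Sigma w)(\mu^T\Omega\mu)}{(\mu^Tw)^2}-1,$$
with $Q_\mu=\infty$ if $\mu^Tw=0$. This is the relative excess variance of the portfolio $w$ over the best portfolio with the same expected return. It also determines the error rate of the linear classifier with direction $w$ for the classes $N(\pm\mu,\Sigma)$.

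The parameter space is
$$\mathcal G=\Big\{\Omega\succ0:\ \max_j\sum_i|\omega_{ij}|^q\le s,\ \ \|\Omega\|_1\le M,\ \ \max_i\sigma_{ii}\le M,\ \ \lambda_j\le\nu_j\text{ for all }j\Big\}.$$
Here $0\le q<1$, and $q=0$ means at most $s$ nonzero entries per row. We take $s,M\ge20$ and
$$\nu_1\ge\dots\ge\nu_p\ge4,\qquad \nu_j\le Mp/j .$$
The last condition loses nothing, because $j\lambda_j\le\operatorname{tr}\Sigma\le Mp$. Put $\lambda_{p+1}=\nu_{p+1}=0$. The number $M$ is a constant, while $s$, $q$ and the $\nu_j$ may depend on $n$ and $p$. The two minimax risks are
$$R=\inf_{\hat\Omega}\sup_{\mathcal G}\mathbb E\big[d^2(\hat\Omega,\Omega)\wedge1\big],\qquad R_{\rm dir}=\sup_{\mu\ne0}\inf_{\hat w}\sup_{\mathcal G}\mathbb E\big[Q_\mu(\hat w,\Omega)\wedge1\big].$$
For $\ell>0$ set
$$\eta_\ell=s\Big(\frac\ell n\Big)^{(1-q)/2},\qquad \rho(\ell)=1\wedge\min_{0\le N\le p}\Big\{\nu_1\nu_{N+1}\eta_\ell^2+\frac Nn\Big\}.$$
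The quantity $\eta_{\log p}$ is the spectral norm rate of Cai, Liu and Zhou (2016).

**Theorem 1.** *Let $2\le n\le p^2$. There are constants $c,C>0$, depending only on $M$, such that*
$$c\,\rho\big(\log(e\nu_1)\big)\le R_{\rm dir}\le 2R\le C\rho(\log p).$$
*In particular, if $\nu_1\ge p^{\epsilon}$ for a fixed $\epsilon>0$, then*
$$R\asymp R_{\rm dir}\asymp1\wedge\min_{0\le N\le p}\Big\{\nu_1\nu_{N+1}\,s^2\Big(\frac{\log p}n\Big)^{1-q}+\frac Nn\Big\}.$$
*The upper bound is attained by a polynomial time estimator that does not use $q$, $s$, $M$ or $\nu$.*

The choice $N=0$ gives the bound implied by the spectral norm theory, and $N=p$ gives the rate of the sample covariance matrix. The minimum can be polynomially smaller than both. For the spectrum of the three-dimensional free field, the necessary and sufficient sample size has order $p^{4/5}(\log p)^{3/5}$. The theorem also shows that, in the worst case, one known direction $\mu$ is as hard as all directions together.

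Several lines of work are related. Misra, Vuffray and Lokhov (2020) and Kelner et al. (2020) recover graphs without condition number bounds. Chen and Sanz-Alonso (2024) estimate ill-conditioned precision operators with known geometry under the loss $\|\hat\Omega-\Omega\|/\|\Omega\|$, which does not control $d$. Relative losses have been used for factor models, where the remainder after removing the factors has a sparse covariance matrix (Fan, Liao and Mincheva, 2013; Wang and Fan, 2017). Callot et al. (2016) give upper bounds for portfolios built from sparse precision estimates. Fan, Weng and Zhou (2019) obtain minimax results when $\Omega\mu$ itself is sparse. We know of no earlier minimax rate for sparse precision matrices in relative operator norm with a growing condition number.

Section 2 defines the estimator and Section 3 gives its risk bounds. Section 4 proves the lower bound. Section 5 works out three examples, Section 6 discusses what remains open, and Section 7 contains the remaining proofs.

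## 2 Methodology

Suppose that a pilot estimator has spectral norm error $\eta$. Between the $i$th and $j$th eigenvectors of $\Sigma$, its relative error is at most $\eta\sqrt{\lambda_i\lambda_j}$. The damage is therefore greatest when both eigenvalues are large. We discard that block of the pilot and estimate it again without using sparsity.

Split the data into two samples of size $n_0=\lfloor n/2\rfloor$. Let $S^{(1)}$ and $S^{(2)}$ be their second moment matrices, and let $\mathbf e_j$ be the $j$th coordinate vector.

**Step 1: A sparse pilot.** Put $\alpha=7\max_iS^{(1)}_{ii}\sqrt{\log p/n_0}$. For each $j$, let $x_j$ be the vector in a solution of the linear program
$$\min_{x,t}\ t\quad\text{subject to}\quad |x|_1\le t,\qquad |S^{(1)}x-\mathbf e_j|_\infty\le\alpha t .$$
Define the symmetric matrix $\tilde\Omega$ by taking as its $(i,j)$ entry whichever of $(x_j)_i$ and $(x_i)_j$ is smaller in absolute value.

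**Step 2: Correction on a subspace.** Let $U_N$ consist of orthonormal eigenvectors of $\tilde\Omega$ for its $N$ smallest eigenvalues, and let $V_N$ consist of the remaining ones. Set
$$\hat\Omega_N=U_N\big(U_N^TS^{(2)}U_N\big)^{-1}U_N^T+V_N\big(V_N^T\tilde\Omega V_N\big)V_N^T .$$

**Step 3: Choice of dimension.** Put
$$z_N=\frac{\sqrt N+\sqrt{6\log p}}{\sqrt{n_0}},\qquad\mathcal N=\{0\le N\le p:\ z_N\le1/4\}.$$
Let $\hat N$ be the smallest $N\in\mathcal N$ such that
$$d(\hat\Omega_N,\hat\Omega_{N'})\le14z_{N'}\quad\text{for all }N'\in\mathcal N\text{ with }N'\ge N.$$
The estimator is $\hat\Omega=\hat\Omega_{\hat N}$. If there is no such $N$, take $\hat\Omega=I$.

**Remark 1.** Step 1 is CLIME with a self-normalized constraint of the kind used by Gautier and Tsybakov (2011). Step 2 is a statistical counterpart of deflation in numerical linear algebra (Nicolaides, 1987). Step 3 is the method of Lepski (1990), applied in the Thompson metric. The computation consists of $p$ linear programs and polynomially many eigendecompositions.

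## 3 Properties of the Estimator and Minimax Upper Bounds

The first result concerns Steps 2 and 3. It requires neither sparsity nor an eigengap, and it applies to any pilot.

**Theorem 2.** *Let $\Sigma$ be any positive definite matrix, and let $\tilde\Omega$ be any symmetric random matrix independent of $S^{(2)}$. With probability at least $1-2p^{-2}$,*
$$d(\hat\Omega,\Omega)\wedge1\le42\min_{0\le N\le p}\Big\{\sqrt{\lambda_1\lambda_{N+1}}\,\|\tilde\Omega-\Omega\|+z_N\Big\}.$$

The pilot from Step 1 attains the usual rate, whatever the eigenvalues are.

**Lemma 1.** *If $\Omega\in\mathcal G$ and $\log p\le n_0/256$, then $\|\tilde\Omega-\Omega\|\le C\eta_{\log p}$ with probability at least $1-4p^{-2}$. The constant depends only on $M$.*

Together these give the upper bound in Theorem 1.

**Theorem 3.** *If $2\le n\le p^2$, then for every $\mu\ne0$ and $\Omega\in\mathcal G$,*
$$\mathbb E\big[Q_\mu(\hat\Omega\mu,\Omega)\wedge1\big]\le2\,\mathbb E\big[d^2(\hat\Omega,\Omega)\wedge1\big]\le C\rho(\log p).$$
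*The first inequality holds for every estimator $\hat\Omega$.*

Since $d(\hat\Omega^{-1},\Sigma)=d(\hat\Omega,\Omega)$, the inverse of $\hat\Omega$ estimates the covariance matrix at the same relative rate.

## 4 Minimax Lower Bounds

**Theorem 4.** *For all $n,p\ge2$, we have $R_{\rm dir}\ge c\,\rho(\log(e\nu_1))$, where $c>0$ depends only on $M$.*

The function $\rho$ is nondecreasing and satisfies $\rho(A\ell)\le A\rho(\ell)$ for $A\ge1$. Theorem 1 therefore follows from Theorems 3 and 4.

We use the two-directional scheme of Cai and Zhou (2012) and Cai, Liu and Zhou (2016). Assouad's argument is applied across rows, and a mixture is used within each row. The new element is that a row is now an entire expander graph. Its vertices share one mode of large variance, so weak edges attached to different vertices add coherently.

### 4.1 Two General Tools

Write TV for total variation distance. The first tool is a truncated second moment bound, in the spirit of Ingster (1997), for a mixture whose mean is a sum of independent pieces.

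**Lemma 2.** *Let $Z_1,\dots,Z_g$ be independent random vectors in a Euclidean space whose support sizes sum to at most $K$. Suppose that $|Z_h|^2\le t$ and*
$$\sum_h\operatorname{Var}\langle\psi,Z_h\rangle\le v|\psi|^2\quad\text{for all }\psi.$$
*If $K(v/t)^3\le0.3$ and $gtv\,e^{12t}\le10^{-3}$, then*
$$\mathrm{TV}\Big(N(0,I),\ \mathbb E\,N\Big(\sum_hZ_h,I\Big)\Big)\le\frac14+\frac12\Big|\sum_h\mathbb EZ_h\Big|.$$

We also use the following elementary bound. If $A$ and $A+E$ are positive definite, then
$$\mathrm{TV}\big(N(0,A^{-1})^{\otimes n},N(0,(A+E)^{-1})^{\otimes n}\big)\le2\sqrt n\,\|A^{-1/2}EA^{-1/2}\|_F.\tag{1}$$
Indeed, call the Frobenius norm $F$. If $F>1/2$ the bound is trivial. Otherwise the Kullback–Leibler divergence per observation is at most $F^2/2$, and Pinsker's inequality applies.

The second tool is the Margulis–Gabber–Galil expander. For every perfect square $u$, there is an 8-regular multigraph on $u$ vertices whose nontrivial adjacency eigenvalues are at most $5\sqrt2$ (Hoory, Linial and Wigderson, 2006, Theorem 8.2). Let $\Lambda_u$ be its Laplacian and put $J=\mathbf 1\mathbf 1^T/u$. For $1\le t\le u$ define
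$$K_{u,t}=\Lambda_u+t^{-1}I.$$
Since $8-5\sqrt2>1/2$,
$$tJ\preceq K_{u,t}^{-1}\preceq tJ+2(I-J),\qquad K_{u,t}^{-1}\preceq tI,\qquad (K_{u,t}^{-1})_{ii}\le3.\tag{2}$$

### 4.2 Lower Bound for Sparse Precision Matrices

**Proposition 1.** *There is an absolute constant $c_0>0$ with the following property. Let $N$ and $k$ be positive integers, let $\tau\ge1$ be a perfect square, and let $\kappa\ge\tau$ and $1\le L\le\sqrt n$. Put $a=\sqrt{L/n}$. Suppose that*
$$\kappa\tau k^2L\le c_0\min(n,N),\qquad\tau k^2e^{900L}\le c_0N,\tag{3}$$
$$17N\tau\le p,\qquad ka^q\le s-18,\qquad2\kappa\le\nu_1,\qquad2\tau\le\nu_{N+1}.\tag{4}$$
*Then $R_{\rm dir}\ge\kappa\tau k^2L/(512\,n)$.*

**Proof.** Put $g=\tau k$ and $\delta^2=\kappa\tau k^2a^2$, so that $\delta^2\le c_0$. In this proof $C$ is an absolute constant, and $c_0$ is taken sufficiently small.

**Step 1: Constructing the parameter set.** Choose a perfect square $b\in[4N\tau,16N\tau]$. Choose disjoint sets of coordinates $B,S_1,\dots,S_N$ with $|B|=b$ and $|S_r|=\tau$. We call $S_r$ the $r$th row. Condition (3) implies $\kappa\le b$ and $k\le N$. Write
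$$K=K_{\tau,\tau},\qquad\Gamma=K_{b,\kappa}^{-1}.$$

Inside $B$ choose disjoint groups $B_1,\dots,B_g$, each of size $m=\lfloor b/g\rfloor\ge2N/k$. Give each vertex of these groups $k$ slots. Independently for each $h\le g$, assign the $N$ rows to distinct slots in $B_h$, uniformly at random. Let $j_{rh}\in B_h$ be the vertex assigned to row $r$. Fix also vertices $i_{r1},\dots,i_{rg}\in S_r$, using each vertex of $S_r$ exactly $k$ times. Define
$$\Theta_r=a\sum_{h=1}^g\mathbf e_{i_{rh}}\mathbf e_{j_{rh}}^T,\qquad\Delta_r=a^2\sum_{h=1}^g\Gamma_{j_{rh}j_{rh}}\,\mathbf e_{i_{rh}}\mathbf e_{i_{rh}}^T.$$

Let $\gamma$ be uniform on $\{0,1\}^N$ and independent of the slots. Define the symmetric matrix $\Omega$ by
$$\Omega_{BB}=K_{b,\kappa},\qquad\Omega_{S_rS_r}=K+\gamma_r\Delta_r,\qquad\Omega_{S_rB}=-\gamma_r\Theta_r.$$
It is the identity on the unused coordinates, and all other blocks are zero. The purpose of $\Delta_r$ is to cancel the leading change in the marginal law of $S_r$.

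Let $\Omega^0$ be the matrix obtained with $\gamma=0$. The matrix formed by stacking the $\Theta_r$ has row and column sums at most $ka$, and hence spectral norm at most $ka$. Also $\|\Delta_r\|\le3ka^2$. By (2),
$$\big\|(\Omega^0)^{-1/2}(\Omega-\Omega^0)(\Omega^0)^{-1/2}\big\|\le\delta+3\delta^2\le\tfrac12.$$
Therefore
$$\tfrac12(\Omega^0)^{-1}\preceq\Sigma\preceq2(\Omega^0)^{-1}.\tag{5}$$

It follows that $\sigma_{ii}\le6$ and $\lambda_1\le\max(2\kappa,4)$. Likewise $\lambda_j\le\max(2\tau,4)$ for $2\le j\le N+1$, and $\lambda_j\le4$ for larger $j$.

Each row of $\Omega$ has a diagonal entry at most 10, integer expander entries of total absolute value at most 8, and at most $k$ further entries equal to $-a$. Thus $\|\Omega\|_1\le19$ and $\sum_i|\omega_{ij}|^q\le18+ka^q$. By (4), every matrix constructed lies in $\mathcal G$.

**Step 2: Reducing to $N$ testing problems.** Take $\mu=\mathbf 1_B$. Then $\mu^T\Omega\mu=b/\kappa$ throughout the family. Consider any $\hat w$ with $\mu^T\hat w\ne0$, since otherwise the loss is maximal. Rescale it so that $\mu^T\hat w=b/\kappa$. Expanding the square gives
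$$Q_\mu(\hat w,\Omega)=\frac\kappa b\,(\hat w-\Omega\mu)^T\Sigma\,(\hat w-\Omega\mu).$$
By (2) and (5), $\Sigma\succeq\frac12\sum_r\mathbf 1_{S_r}\mathbf 1_{S_r}^T$. Moreover $\mathbf 1_{S_r}^T\Omega\mu=-\gamma_rga$. Define the tests $\hat\gamma_r=1\{\mathbf 1_{S_r}^T\hat w<-ga/2\}$. Then
$$Q_\mu\ge\frac{\kappa g^2a^2}{8b}\sum_r1\{\hat\gamma_r\ne\gamma_r\}\ge\frac{\delta^2}{128N}\sum_r1\{\hat\gamma_r\ne\gamma_r\}.$$
The right side is at most one, so it also bounds $Q_\mu\wedge1$ from below. It remains to show that each test errs with probability at least $1/4$.

Fix $r$, and condition on the bits and slots of all other rows. The vertices $j_h=j_{rh}$ are then independent. The law $\pi_h$ of $j_h$ is supported on $B_h$ and satisfies
$$\max_j\pi_h(j)\le\frac k{mk-N+1}\le\frac2m.\tag{6}$$
Let $P_0$ be the law of the sample when $\gamma_r=0$. Let $P_{\mathbf j}$ be its law when $\gamma_r=1$ and the vertices are $\mathbf j=(j_h)$. It suffices to prove that
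$$\mathrm{TV}(P_0,\mathbb EP_{\mathbf j})\le\tfrac12.\tag{7}$$

Let $\Sigma'$ be the inverse of the principal submatrix of $\Omega$ obtained by deleting $S_r$, and let $\Gamma'$ be its $B\times B$ block. Neither depends on row $r$. Under $P_0$, the coordinates in $S_r$ have precision $K$. The other coordinates are independent of them and have covariance $\Sigma'$. In particular, (5) gives $\Gamma'\preceq2\Gamma$.

Under $P_{\mathbf j}$, the coordinates in $S_r$ have marginal precision $K+E$, where
$$E=\Delta_r-\Theta_r\Gamma'\Theta_r^T.$$
Given their value $x$, the other coordinates have law $N(\Sigma'\Theta_r^Tx,\Sigma')$, with $\Theta_r$ padded by zeros. We treat the marginal and conditional laws separately.

**Step 3: The marginal law of a row.** A Schur complement gives $\Gamma'=(\Gamma^{-1}-W)^{-1}$, where
$$W=\sum_{r'\ne r}\gamma_{r'}\Theta_{r'}^T(K+\Delta_{r'})^{-1}\Theta_{r'}.$$
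By (2), $\|W\|\le\tau k^2a^2=\delta^2/\kappa$. The vertices $j_{r'h}$ within any one row are distinct, so $\operatorname{tr}W\le3Nga^2$. Hence $0\preceq\Gamma'-\Gamma\preceq2\Gamma W\Gamma$. Since $\Gamma^2\preceq\kappa^2J+4I$, we obtain
$$\operatorname{tr}(\Gamma'-\Gamma)\le\kappa+24Nga^2,\qquad\|\Gamma'\|_F\le2\|\Gamma\|_F\le2\kappa+4\sqrt b.\tag{8}$$

Put $F=\|K^{-1/2}EK^{-1/2}\|_F$. Each matrix $K^{-1/2}\mathbf e_i\mathbf e_{i'}^TK^{-1/2}$ has Frobenius norm at most 3. The definition of $\Delta_r$ therefore gives
$$F\le3a^2\Big\{\sum_h(\Gamma'-\Gamma)_{j_hj_h}+\sum_{h\ne h'}|\Gamma'_{j_hj_{h'}}|\Big\}.$$
Use (6), (8), the disjointness of the groups and the bound $\sum_{j,j'}|\Gamma'_{jj'}|\le b\|\Gamma'\|_F$. This yields
$$\mathbb EF\le3a^2\Big\{\frac2m\operatorname{tr}(\Gamma'-\Gamma)+\frac{4b}{m^2}\|\Gamma'\|_F\Big\}\le Ca^2\Big\{\frac{\kappa\tau k^2}N+\tau k^2a^2+\frac{\tau^{3/2}k^2}{\sqrt N}\Big\}.$$
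Now $\sqrt n\,a^2=L/\sqrt n\le1$ and $\sqrt\tau\le\kappa$. The first condition in (3) gives $\sqrt n\,\mathbb EF\le Cc_0$.

Let $\tilde P_{\mathbf j}$ have the same marginal on $S_r$ as $P_0$, and the same conditional law as $P_{\mathbf j}$. By (1),
$$\mathrm{TV}(\mathbb EP_{\mathbf j},\mathbb E\tilde P_{\mathbf j})\le Cc_0.\tag{9}$$

**Step 4: The conditional law.** Condition on the data in $S_r$. Let $\xi_h\in\mathbb R^n$ contain the observations of coordinate $i_{rh}$. The variances in $S_r$ are at most 3, and $\mathbb P(\chi_n^2>4n)\le e^{-0.8n}$. Since $\tau\le c_0n$, we have
$$\max_h|\xi_h|^2\le12n$$
outside an event of probability at most $c_0$. Assume this inequality holds.

Whiten the remaining coordinates by $(\Sigma')^{-1/2}$. Under $P_0$ they form a standard Gaussian matrix. Under $\tilde P_{\mathbf j}$ this matrix is shifted by $\sum_hZ_h$, where
$$Z_h=a\,\xi_hy_{j_h}^T,\qquad y_j=(\Sigma')^{1/2}\mathbf e_j.$$
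The Gram matrix of $(y_j)_{j\in B}$ is $\Gamma'$. Thus $\|Z_h\|_F^2\le72L$. The laws $\pi_h$ have disjoint supports and $\Gamma'\preceq2\kappa I$, so
$$\Big\|\sum_h\mathbb EZ_h\Big\|_F^2\le2\kappa a^2\sum_h|\xi_h|^2|\pi_h|_2^2\le\frac{48\kappa gL}m\le24c_0.\tag{10}$$

The large eigenvalue $\kappa$ enters this mean, but it does not enter the variance. To see this, let $\bar y$ be the average of $y_j$ over $B$. By (2), $\|(I-J)\Gamma'(I-J)\|\le4$. Hence, for every matrix $\psi$,
$$\sum_h\operatorname{Var}\langle\psi,Z_h\rangle\le\frac{2a^2}m\sum_h|\xi_h|^2\sum_{j\in B_h}|\psi(y_j-\bar y)|^2\le\frac{96L}m\|\psi\|_F^2.$$

Apply Lemma 2 with $t=72L$, $v=96L/m$ and total support size at most $gm$. Its two conditions hold for small $c_0$, because $g/m\le\tau k^2/(2N)$ and the second condition in (3) gives
$$gm\,(v/t)^3\le3g/m\le Cc_0,\qquad gtv\,e^{12t}\le Ce^{866L}g/m\le Cc_0.$$
Together with (10), this proves $\mathrm{TV}(P_0,\mathbb E\tilde P_{\mathbf j})\le1/4+C\sqrt{c_0}$. Adding (9) gives (7). ∎

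Theorem 4 follows by choosing the parameters in Proposition 1. This is done in Section 7.4.

## 5 Examples

Take $q=0$, $n\le p^2$ and $\nu_1\ge p^\epsilon$. In each example below, both minimax risks have order $1\wedge(n_*/n)$. Thus $n_*$ is the order of the sample size needed for a fixed small relative error.

**Few large eigenvalues.** Let $\nu_j=\kappa$ for $j\le N_1$ and $\nu_j=4$ otherwise, where $1\le N_1\le\kappa s^2\log p\le p$. Then
$$n_*=\kappa s^2\log p.$$
This is smaller by a factor $\kappa$ than the sample size implied by the spectral norm rate. The factor $\kappa$ that remains is unavoidable even when there is only one large eigenvalue.

**Lattice spectra.** Consider the free field on a $D$-dimensional torus with $p$ sites, where $D\ge3$. Its precision matrix is the Laplacian plus $p^{-2/D}I$. It has bounded degree and bounded variances, and $\lambda_j\asymp(p/j)^{2/D}$. For the class with $\nu_j=M(p/j)^{2/D}$ and fixed $s$,
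$$n_*=p^{4/(D+2)}(\log p)^{D/(D+2)}.$$
The spectral norm rate would require $p^{4/D}\log p$ observations, and the sample covariance matrix requires order $p$. Both are polynomially larger than $n_*$ for every $D\ge3$.

**A bound on the largest eigenvalue alone.** Let $\nu_j=\min(\kappa,Mp/j)$. Then
$$n_*=\min\big\{\kappa^2s^2\log p,\ \ s\sqrt{\kappa p\log p},\ \ p\big\}.$$
In particular, once $\kappa\gtrsim p/(s^2\log p)$, sparsity gives no improvement over an unrestricted covariance matrix.

## 6 Discussion

Sparsity controls the absolute error of every block of the precision matrix. Direct estimation controls the relative error on a subspace of moderate dimension. Theorem 1 shows that the best combination of these two facts is optimal. The obstruction comes from edges that are individually too weak to detect. Their effect is small in spectral norm, but they can substantially change the optimal portfolio.

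The results have three limits.

1. When $\nu_1=p^{o(1)}$, the bounds in Theorem 1 can differ by a factor of up to $\log p$. We have not determined the correct logarithm for every such spectrum.
2. The lower bound is minimax over matrices with a given eigenvalue bound. It does not assert that every individual model with that spectrum is equally hard.
3. The class $\mathcal G$ bounds both the marginal variances and $\|\Omega\|_1$, so it excludes nearly collinear variables. Theorem 2 still holds in their presence, but Lemma 1 does not. This paper does not address the question, raised by Misra et al. (2020) and Kelner et al. (2020), of learning general sparse models efficiently at the optimal sample size.

## 7 Proofs

### 7.1 Proof of Theorem 2

Condition on $\tilde\Omega$. Write $\eta=\|\tilde\Omega-\Omega\|$ and $\beta_N=\eta\sqrt{\lambda_1\lambda_{N+1}}$. We use the inequality $-\log(1-x)\le5x/4$ for $0\le x\le0.36$.

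The singular values of an $n_0\times N$ standard Gaussian matrix, with $N\le n_0$, lie within $\sqrt N+x$ of $\sqrt{n_0}$ with probability at least $1-2e^{-x^2/2}$ (Davidson and Szarek, 2001). Take $x=\sqrt{6\log p}$ and apply a union bound. With probability at least $1-2p^{-2}$,
$$d\big(U_N^TS^{(2)}U_N,\ U_N^T\Sigma U_N\big)\le3z_N\quad\text{for all }N\in\mathcal N.\tag{11}$$
We work on this event. We first show that
$$d(\hat\Omega_N,\Omega)\le4\beta_N+3z_N\quad\text{if }N\in\mathcal N\text{ and }\beta_N\le1/4.\tag{12}$$

For $N=p$ this is (11). For $N<p$, put $\beta=\beta_N$. In the basis $(U_N,V_N)$, write
$$\Omega=\begin{pmatrix}A&B\\B^T&D\end{pmatrix},\qquad\tilde D=V_N^T\tilde\Omega V_N.$$
When $N=0$, the terms involving $A$ and $B$ are absent. The pilot is diagonal in this basis, so $\|B\|\le\eta$ and $\|D-\tilde D\|\le\eta$. Weyl's inequality and $\eta\lambda_{N+1}\le\beta$ give
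$$\tilde D\succeq\frac{1-\beta}{\lambda_{N+1}}I,\qquad D\succeq\frac{1-2\beta}{\lambda_{N+1}}I,\qquad A\succeq\frac1{\lambda_1}I.$$
Hence $\|A^{-1/2}BD^{-1/2}\|\le\sqrt2\beta$. Since $(U_N^T\Sigma U_N)^{-1}=A-BD^{-1}B^T$, we obtain
$$d\big(\Omega,\operatorname{diag}(A,D)\big)\le2\beta,\qquad d\big(A,(U_N^T\Sigma U_N)^{-1}\big)\le\beta,\qquad d(D,\tilde D)\le2\beta.$$
The distance between two block diagonal matrices is the maximum of the distances between their blocks. So (11) and the triangle inequality prove (12).

The sequence $\beta_N$ is nonincreasing, $z_N$ is increasing, and $\beta_p=0$. Let $N_0$ be the first index with $\beta_{N_0}\le z_{N_0}$. For $N\ge N_0$ we have $z_N\ge z_{N_0}$. For $N<N_0$ we have $\beta_N\ge\beta_{N_0-1}>z_{N_0-1}\ge z_{N_0}/2$. Therefore
$$z_{N_0}\le2\min_N(\beta_N+z_N).$$

If $z_{N_0}>1/4$, the asserted bound exceeds one and there is nothing to prove. Otherwise (12) gives $d(\hat\Omega_N,\Omega)\le7z_N$ for every $N\in\mathcal N$ with $N\ge N_0$. Thus $N_0$ passes the test in Step 3, and $\hat N\le N_0$. It follows that
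$$d(\hat\Omega,\Omega)\le d(\hat\Omega_{\hat N},\hat\Omega_{N_0})+d(\hat\Omega_{N_0},\Omega)\le21z_{N_0}.\qquad∎$$

### 7.2 Proofs of Lemma 1 and Theorem 3

**Proof of Lemma 1.** Let $\bar\sigma=\max_i\sigma_{ii}$. Laurent and Massart (2000) show that
$$\mathbb P\big(|\chi^2_{n_0}/n_0-1|>2\sqrt{x/n_0}+2x/n_0\big)\le2e^{-x}.$$
Apply this with $x=4\log p$ to the sums and differences of pairs of coordinates. With probability at least $1-4p^{-2}$,
$$|S^{(1)}-\Sigma|_\infty\le4.5\,\bar\sigma\sqrt{\log p/n_0}\le0.3\,\bar\sigma.$$
On this event, $|S^{(1)}-\Sigma|_\infty\le\alpha\le10M\sqrt{\log p/n_0}$.

Let $\omega_j$ be the $j$th column of $\Omega$. The pair $(\omega_j,|\omega_j|_1)$ is feasible in Step 1, so the optimal value is at most $|\omega_j|_1\le M$. Consequently
$$|x_j|_1\le|\omega_j|_1,\qquad|\Sigma x_j-\mathbf e_j|_\infty\le2\alpha M,\qquad|x_j-\omega_j|_\infty\le\theta:=2\alpha M^2.$$
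Symmetrization preserves the first and third bounds.

Let $u$ be the $j$th column of $\tilde\Omega-\Omega$, and let $T=\{i:|\omega_{ij}|>\theta\}$. Then $|T|\le s\theta^{-q}$ and $|(\omega_j)_{T^c}|_1\le s\theta^{1-q}$. The inequality $|\omega_j+u|_1\le|\omega_j|_1$ implies
$$|u|_1\le2|u_T|_1+2|(\omega_j)_{T^c}|_1\le4s\theta^{1-q}.$$
The spectral norm of a symmetric matrix is at most its matrix $\ell_1$ norm, and the lemma follows. ∎

**Proof of Theorem 3.** Suppose $d=d(\hat\Omega,\Omega)\le1$. Put $A=\Sigma^{1/2}\hat\Omega\Sigma^{1/2}$ and $x=\Omega^{1/2}\mu$. The eigenvalues of $A$ lie in $[e^{-d},e^d]$, so Kantorovich's inequality gives
$$Q_\mu(\hat\Omega\mu,\Omega)=\frac{|Ax|^2|x|^2}{(x^TAx)^2}-1\le\sinh^2d\le2d^2.$$
This proves the first inequality, which is trivial when $d>1$.

The definition of $\rho$ gives $\rho(\log p)\ge1\wedge(\log p/n)$. If $\log p>n_0/256$, the second inequality is therefore trivial. Otherwise Theorem 2 and Lemma 1 yield
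$$\mathbb E[d^2\wedge1]\le C\rho(\log p)+C\frac{\log p}n+\frac6{p^2}.$$
Since $n\le p^2$, the last two terms are bounded by a multiple of the first. ∎

### 7.3 Proof of Lemma 2

We have $\mathrm{TV}(N(0,I),N(z,I))\le|z|/2$. By translation, it therefore suffices to bound by $1/4$ the distance between $N(0,I)$ and $\mathbb E\,N(Z,I)$, where
$$Z=\sum_h\zeta_h,\qquad\zeta_h=Z_h-\mathbb EZ_h.$$
Note that $|\zeta_h|\le2\sqrt t$ and $\mathbb E|Z|^2\le gt$.

Let $\zeta$ be any possible value of any $\zeta_h$. Then $\langle Z,\zeta\rangle$ is a sum of independent centered variables. They are bounded by $4t$ and have total variance at most $4tv$. Bennett's inequality gives
$$\mathbb P\big(|\langle Z,\zeta\rangle|>12t\big)\le2\Big(\frac{ev}{12t}\Big)^3\le\frac{(v/t)^3}{32}.$$
Let $G$ be the event that $|Z|^2\le20gt$ and that $|\langle Z,\zeta\rangle|\le12t$ for every such $\zeta$. Markov's inequality and a union bound give $\mathbb P(G)\ge0.94$.

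Let $Z'=\sum_h\zeta'_h$ be an independent copy of $Z$, with corresponding event $G'$. A centered variable with $|Y|\le y$ satisfies $\mathbb Ee^Y\le\exp(e^y\,\mathbb EY^2/2)$. Apply this to each $\langle Z,\zeta'_h\rangle$. On $G$,
$$\mathbb E\big[e^{\langle Z,Z'\rangle}\mid Z\big]\le\exp\big(10gtv\,e^{12t}\big)\le e^{0.01}.$$
The chi-square divergence of the mixture conditioned on $G$ from $N(0,I)$ is therefore
$$\frac{\mathbb E[1_G1_{G'}e^{\langle Z,Z'\rangle}]}{\mathbb P(G)^2}-1\le\frac{e^{0.01}}{0.94}-1<0.08.$$
Its total variation distance from $N(0,I)$ is less than $0.15$. Removing the conditioning adds at most $0.06$. ∎

### 7.4 Proof of Theorem 4

Put $\ell=\log(e\nu_1)$ and define
$$N^*=\max\{1\le j\le p:\ j\le n\nu_1\nu_j\eta_\ell^2\},\qquad T=\min(N^*,n).$$
The set is nonempty because $n\eta_\ell^2\ge1$. Taking $N=N^*$ in the definition of $\rho$ gives $\rho(\ell)\le3T/n$. We show that $R_{\rm dir}\gtrsim T/n$, with constants depending only on $M$. Let $\varepsilon=c_0/(34Me^{900})$, where we may assume $c_0\le1$.

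**Small $T$.** Suppose $T<1/\varepsilon$. Take $\mu=\mathbf e_1$ and the two matrices
$$\Omega=I+\gamma a(\mathbf e_1\mathbf e_2^T+\mathbf e_2\mathbf e_1^T),\qquad\gamma\in\{0,1\},\quad a=\frac1{6\sqrt n}.$$
Both belong to $\mathcal G$. By (1), the two sample laws are within total variation distance $1/2$. After rescaling so that $\hat w_1=1$, we have $Q_\mu\ge(\hat w_2-\gamma a)^2/2$. Hence $R_{\rm dir}\ge a^2/32\gtrsim T/n$.

**Large $T$.** Suppose $T\ge1/\varepsilon$. Put $\nu=\min(\nu_1,T)$ and $A=T/\nu\ge1$. Choose
$$N=\Big\lfloor\frac{N^*}{17M}\Big\rfloor,\qquad\kappa=\max(1,\varepsilon\nu),\qquad L=\max\Big\{1,\frac{\min(A,\log\kappa)}{900}\Big\}.$$
Then $N^*/(34M)\le N\le N^*-1$. We also have $L\le\sqrt n$, $\kappa L\le\varepsilon T$ and $e^{900L}\le e^{900}\kappa$. With $a=\sqrt{L/n}$, define
$$H=\frac{\varepsilon T}{\kappa L},\qquad\bar k=(s-18)a^{-q},\qquad\bar\tau=\min(\kappa,\nu_{N^*}/2).$$
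All three numbers are at least one.

Let $k=\lfloor\min(\bar k,\sqrt H)\rfloor$, and let $\tau$ be the largest perfect square not exceeding $\min(\bar\tau,H/k^2)$. Then
$$\tfrac1{16}\min(H,\bar\tau\bar k^2)\le\tau k^2\le H.\tag{13}$$
The upper bound in (13) and the choice of $\varepsilon$ give both conditions in (3). Also $17N\tau\le N^*\nu_{N^*}/M\le p$, and the other conditions in (4) hold by construction. Proposition 1 and (13) now give
$$nR_{\rm dir}\gtrsim\min\big(\varepsilon T,\ \kappa\bar\tau\bar k^2L\big).$$
It remains to show that $\kappa\bar\tau\bar k^2L\gtrsim T$.

If $A\le\max(1,\log\kappa)$, then $L\ge A/900$. In this case $\kappa L\ge\varepsilon T/900$, which suffices.

Otherwise $A>1$, so $\nu=\nu_1$. It follows that $\kappa\asymp\nu_1$, $\bar\tau\asymp\nu_{N^*}$ and $L\asymp\ell$. Since $s-18\ge s/10$,
$$\bar k^2L\ge\frac{s^2}{100}L^{1-q}n^q\gtrsim n\eta_\ell^2.$$
Therefore $\kappa\bar\tau\bar k^2L\gtrsim n\nu_1\nu_{N^*}\eta_\ell^2\ge N^*\ge T$. ∎
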